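\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\gep}{\varepsilon}
\newcommand{\gG}{\Gamma}
\newcommand{\gO}{\Omega}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the approximate Lifshitz law]{A short proof of the approximate Lifshitz law for the zero-temperature stochastic Ising model}
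\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the zero-temperature Glauber dynamics of the Ising model in a cube of side $L$ in $\Z^d$, $d\ge 3$, surrounded by plus spins. We give a short and self-contained proof that all minus spins disappear in time $O(L^2(\log L)^3)$ with high probability. This recovers, with a smaller power of the logarithm, the theorem of Lacoin for $d\ge4$, and also the three-dimensional upper bound of Caputo, Martinelli, Simenhaus and Toninelli behind it. The proof compares the dynamics with an explicit random interface, made of non-colliding walks on a circle, which is pushed once through the cube.
\end{abstract}

\maketitle

\section{Introduction}

Fill a cube of side $L$ in $\Z^d$ with minus spins and freeze the spins around it to plus. Let each site of the cube adopt, at rate one, the sign carried by most of its neighbors, ties being broken at random. This is the stochastic Ising model at zero temperature, and we are concerned with the time $\cT_+$ at which the last minus spin disappears. Lifshitz \cite{Lif} argued that the boundary of the minus droplet moves by mean curvature, so that $\cT_+$ should be of order $L^2$.

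For $d=2$ this is known, and so is the limiting evolution of the droplet \cite{FSS,CMST,LST}. For $d=3$, Caputo, Martinelli, Simenhaus and Toninelli \cite{CMST} established it up to logarithmic factors. Lacoin \cite{Lac} then showed that $\cT_+\le L^2(\log L)^{c_0}$ with high probability for all $d\ge 4$ and $c_0>19/2$. His proof, the only one we know of, cuts the droplet into three-dimensional slices and erodes them through two successive inductions. Its input is a variant of \cite[Proposition 3]{CMST}, which in turn combines fluctuation estimates for dimer coverings, a mixing-time bound for monotone surfaces based on \cite{Wilson,PW}, and a case-by-case study of spherical caps.

In this note we prove Lacoin's theorem from scratch, with any $c_0>3$. We use no result on the three-dimensional dynamics, no mixing-time estimate, no censoring and no induction, and all $d\ge3$ are treated at once. We write down the law of a random interface that crosses the cube, and check by one inequality between generators that the Ising dynamics, run on the right time scale, keeps ahead of it. The tools are the Vandermonde and Cauchy--Binet formulas and exponential moments of sums of independent variables.

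Several ingredients are borrowed. From \cite{Lac} we keep the idea of shifting neighboring slices by more than their fluctuations, so that they do not interact. Non-colliding walks on a circle go back to \cite{KOR}; see also \cite{MOW}. The motion of our interface is a cylindrical version of the growth process of Borodin and Ferrari \cite{BF}, whose stationary measures were studied in \cite{Ton,CT}. Its moves resemble the tower moves of \cite{LRS}, and we split them into single flips as in \cite{RT}. Our law is tilted by the volume. The limit shapes of such laws serve as deterministic barriers in the multi-scale argument of Aggarwal and Toninelli \cite{AT} for tilings of the hexagon. What seems to be new is to take the random surface itself as the barrier, and to bound its speed by means of the growth process. This is what removes the need for local mixing estimates.

Our argument is specific to zero temperature. At fixed low temperature, a polynomial bound on the mixing time for $d=2$ was obtained only recently, by Ganguly and Gheissari \cite{GG}.

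\section{Model and result}

Let $\gG_L:=\{1,\dots,L\}^d$ and $\gO:=\{-1,+1\}^{\gG_L}$. All spins outside $\gG_L$ are equal to $+$. For $\sigma\in\gO$ and $v\in\gG_L$, write $\sigma^v$ for $\sigma$ with the spin at $v$ reversed. The dynamics is the Markov chain with generator
\begin{equation}
 \cL F(\sigma):=\sum_{v\in\gG_L}c_v(\sigma)\big(F(\sigma^v)-F(\sigma)\big),
\end{equation}
where $c_v(\sigma)$ equals $1$, $1/2$ or $0$ according to whether more than $d$, exactly $d$ or fewer than $d$ of the $2d$ neighbors of $v$ disagree with $\sigma_v$. We denote by $\sigma^\xi(t)$ the chain started from $\xi$, and by $+$ and $-$ the two constant configurations.

\begin{theorem}\label{main}
For every $d\ge3$ and $k>0$ there is a constant $C$ such that, for all $L\ge2$, all $\xi\in\gO$ and all $t\ge CL^2(\log L)^3$,
\begin{equation}
 \bP\left[\exists v\in\gG_L,\ \sigma^\xi_v(t)=-\right]\le CL^{-k}.
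\end{equation}
In particular, for any fixed $c_0>3$, this probability at time $t=L^2(\log L)^{c_0}$ is $O(L^{-k})$ for all $d\ge 3$ and $k>0$, uniformly in $\xi$.
\end{theorem}

The last sentence contains the main theorem of \cite{Lac}. From now on $d$ and $k$ are fixed, and $C$ denotes constants that depend only on them. We set
\begin{equation}\label{param}
\begin{gathered}
 H:=\lceil 4(k+2d+7)\log L\rceil,\qquad N:=4L,\qquad \tau:=1600LH^2,\\
 b:=3dLH,\qquad s_*:=8dLH,
\end{gathered}
\end{equation}
and we let $K$ be the odd one of the integers $L^2$ and $L^2+1$. We may assume that $L$ is large, so that $4H<L$, $\max(N,s_*)\le K$ and $\tau s_*\le L^3$.

\section{Preparatory work}

\subsection{Monotonicity}

Order $\gO$ coordinatewise. Two copies of the dynamics that use the same update times and the same tie-breaking coins stay ordered if they are initially so. Hence $\xi\mapsto\bP[\sigma^\xi(t)=+]$ is an increasing function for every $t$. Since $+$ is absorbing, it is enough to prove Theorem \ref{main} for $\xi=-$ at the single time $\tau s_*=O(L^2(\log L)^3)$.

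\subsection{Outline of the argument}

We construct a path of probability measures that leads from $-$ to $+$, and that moves at most $\tau$ times faster than the dynamics would move it.

\begin{proposition}\label{barrier}
There are probability measures $(\omega_s)_{s\in[0,s_*]}$ on $\gO$, continuously differentiable in $s$, with the following properties.
\begin{itemize}
\item[(i)] Both $\omega_0(-)$ and $\omega_{s_*}(+)$ are at least $1-CL^{-k}$.
\item[(ii)] For every $s$ and every increasing $F:\gO\to[0,1]$,
\begin{equation}\label{subsol}
 \frac{d}{ds}\,\omega_s(F)\le\tau\left(\omega_s(\cL F)+CL^{-k-3}\right).
\end{equation}
\end{itemize}
\end{proposition}

The theorem follows by the usual comparison of semigroups on increasing functions (see e.g.\ \cite{Mas}).

\begin{proof}[Proof of Theorem \ref{main} from Proposition \ref{barrier}]
The function $F_s(\xi):=\bP[\sigma^\xi(\tau(s_*-s))=+]$ is increasing in $\xi$ and satisfies $\partial_sF_s=-\tau\cL F_s$. By \eqref{subsol}, the derivative of $s\mapsto\omega_s(F_s)$ is at most $C\tau L^{-k-3}$. As $\tau s_*\le L^3$, this gives
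\[
 \omega_{s_*}(+)=\omega_{s_*}(F_{s_*})\le\omega_0(F_0)+CL^{-k}.
\]
By (i), the left-hand side is at least $1-CL^{-k}$, and $\omega_0(F_0)\le F_0(-)+CL^{-k}$. Hence $\bP[\sigma^-(\tau s_*)=+]=F_0(-)\ge1-CL^{-k}$.
\end{proof}

Under $\omega_s$, each three-dimensional slice of the cube will be cut by a random monotone surface, whose weight drops by a factor $2^{-1/N}$ whenever a plus spin is added. The Ising dynamics adds and removes these spins at equal rates, so it produces a net flow towards $+$ of order $1/L$ along each possible flip. On the other hand, increasing $s$ amounts to a flow of order at most $H^2$ along the same flips. The ratio of the two is $\tau$.

\subsection{The random surface}\label{surface}

We place $K$ particles on the circle $\Z_{2K}:=\Z/2K\Z$ and keep track of their winding. Thus let $\cW$ be the set of strictly increasing integer sequences $x=(x_j)_{j\in\Z}$ such that $x_{j+K}=x_j+2K$. We identify $x$ with $(x_1,\dots,x_K)\in\Z^K$, and write $u_1,\dots,u_K$ for the standard basis of $\Z^K$. Set
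\[
 \bar x:=\frac1K\sum_{j=1}^K(x_j-2j),\qquad
 \psi(x):=\prod_{1\le i<j\le K}2\sin\frac{\pi(x_j-x_i)}{2K}.
\]
On $\cW$, the function $\psi$ is the product of the distances between the points $e^{\ii\pi x_j/K}$. So it is positive, and depends only on the set $A(x)\subset\Z_{2K}$ of occupied sites. If $x\in\cW$, $\gep\in\{0,1\}^K$ and $x\pm\gep\notin\cW$, then two particles have collided and $\psi(x\pm\gep)=0$.

Let $J:=\{l\in\Z:|l|\le(K-1)/2\}$. By Vandermonde's formula, up to a constant factor of modulus one,
\begin{equation}\label{vdm}
 \psi(x)=\det\big(e^{\ii\pi lx_j/K}\big)_{l\in J,\,1\le j\le K}.
\end{equation}
The determinant is linear in each column and $J=-J$. Therefore, with $|\gep|:=\sum_j\gep_j$,
\begin{equation}\label{eigen}
 \sum_{\gep\in\{0,1\}^K}a^{|\gep|}\psi(x\pm\gep)=\Lambda(a)\psi(x),
 \qquad\sum_{j=1}^K\psi(x\pm u_j)=\lambda\psi(x),
\end{equation}
where
\[
 \Lambda(a):=\prod_{l\in J}\big(1+ae^{\ii\pi l/K}\big),\qquad
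 \lambda:=\Lambda'(0)=\frac1{\sin(\pi/2K)}\in[K/2,K].
\]
For $a>0$, we can thus define on $\cW$ a Markov kernel $P_a$, which moves particles to the right, and jump rates $Q$ of total mass $\lambda$, which move them to the left:
\[
 P_a(x,x+\gep):=\frac{a^{|\gep|}\psi(x+\gep)}{\Lambda(a)\psi(x)},\qquad
 Q(x,x-u_j):=\frac{\psi(x-u_j)}{\psi(x)}.
\]
Let $\rho$ be the law on $K$-element subsets of $\Z_{2K}$ proportional to $\psi^2$. Shifting the labels of the particles by one changes $\bar x$ by $2$. So there is a unique law $\nu_0$ on $\cW$ under which $A(x)$ has law $\rho$ and $\bar x\in[b,b+2)$. Let $\nu_s$ be the law at time $s$ of the chain with rates $Q$ started from $\nu_0$.

A \emph{surface} is a sequence $X=(x^0,\dots,x^N)$ in $\cW$ such that $\gep^n:=x^n-x^{n-1}\in\{0,1\}^K$ for $1\le n\le N$. We call $n$ the \emph{level}. With $a_n:=2^{1-n/N}\in[1,2]$, we give surfaces the law
\begin{equation}\label{mu}
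 \mu_s(X):=\nu_s(x^0)\prod_{n=1}^NP_{a_n}(x^{n-1},x^n)
 =\frac{\nu_s(x^0)}{\psi(x^0)}\,\psi(x^N)\prod_{n=1}^N\frac{a_n^{|\gep^n|}}{\Lambda(a_n)}.
\end{equation}

Suppose that $1\le j\le K$, $0\le m\le n\le N$ and $x^m_j=\dots=x^n_j$. The \emph{slide} $(j,m,n)$ subtracts $u_j$ from each of $x^m,\dots,x^n$. It is allowed if the result $X'$ is a surface, and its \emph{rate} is then
\[
 r(X,X'):=\begin{cases}a_{n+1}&\text{if }n<N,\\ Q(x^N,x^N-u_j)&\text{if }n=N.\end{cases}
\]
A slide with $0<m=n<N$ is called a \emph{flip}. It postpones a jump of particle $j$ from step $n$ to step $n+1$, so that
\begin{equation}\label{tilt}
 \mu_s(X')=\frac{a_{n+1}}{a_n}\,\mu_s(X)=2^{-1/N}\mu_s(X)\qquad\text{for every flip }X\to X'.
\end{equation}
Besides \eqref{tilt}, we need to know that the surface has small fluctuations, and that $\mu_s$ evolves by slides.

\begin{proposition}\label{tool}
Let $s\in[0,s_*]$.
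\begin{itemize}
\item[(i)] There are numbers $\phi_s(0),\dots,\phi_s(N)$, with $\phi_s(0)=b-\lambda s/K$ and with increments $\phi_s(n)-\phi_s(n-1)\in[1/2,1]$, such that with $\mu_s$-probability at least $1-CL^7e^{-H/4}$,
\begin{equation}\label{flat}
 |x^n_j-2j-\phi_s(n)|\le H\qquad\text{for all $n$ and $j$.}
\end{equation}
\item[(ii)] The total rate of the slides out of any surface is at most $3NK$, and for every bounded function $f$,
\begin{equation}\label{forward}
 \frac{d}{ds}\,\mu_s(f)=\sum_{\text{\rm slides }X\to X'}\mu_s(X)\,r(X,X')\big(f(X')-f(X)\big).
\end{equation}
\end{itemize}
\end{proposition}

We prove this in Section \ref{prooftool}, and deduce Proposition \ref{barrier} in Section \ref{stack}.

\section{Proof of Proposition \ref{tool}}\label{prooftool}

\subsection{Fluctuations}

Since $e^y\le1+y+y^2$ for $|y|\le1$, a sum $Y$ of independent variables, each within distance $1$ of its mean, satisfies
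\begin{equation}\label{bern}
 \bE\, e^{\pm(Y-\bE Y)}\le e^{\Var Y}.
\end{equation}
The same holds for a Poisson variable divided by $K$. We bound separately the distance from $x^n_j-2j$ to its average $\bar x^n$, and the distance from $\bar x^n$ to $\phi_s(n)$.

\medskip

\emph{The spacing of the particles.} The chains $P_a$ and $Q$ project to Markov chains on subsets of $\Z_{2K}$, and both projections preserve $\rho$. Indeed, by \eqref{eigen}, summing over the possible predecessors of $y\in\cW$ gives
\[
 \sum_x\psi(x)^2P_a(x,y)=\psi(y)^2,\qquad\sum_x\psi(x)^2Q(x,y)=\lambda\psi(y)^2.
\]
So under $\mu_s$ each set $A(x^n)$ has law $\rho$.

The next computation is classical \cite{CL,HKPV}. Let $A$ have law $\rho$, let $I$ be an arc of $\Z_{2K}$, and set $\gamma(p):=\frac1{2K}\sum_{y\in I}e^{\ii\pi py/K}$. By \eqref{vdm} and the Cauchy--Binet formula,
\[
 \bE\, z^{|A\cap I|}=\det\big(\mathrm{Id}+(z-1)G\big),\qquad G:=\big(\gamma(l-l')\big)_{l,l'\in J}.
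\]
The full matrix $(\gamma(l-l'))_{l,l'\in\Z_{2K}}$ represents multiplication by $\ind_I$ in the Fourier basis, so it is an orthogonal projection. Its principal submatrix $G$ thus has eigenvalues in $[0,1]$, and $|A\cap I|$ is distributed as a sum of independent Bernoulli variables with these parameters. The mean is $\tr G=|I|/2$ and the variance is
\[
 \tr(G-G^2)=\sum_{l\in J}\ \sum_{l'\in\Z_{2K}\setminus J}|\gamma(l-l')|^2
 \le\sum_{0<|p|\le K}|p|\cdot\frac1{4p^2}\le\log K.
\]
Here we used that at most $|p|$ of the pairs have $l-l'\equiv p$, and that $|\gamma(p)|\le|2K\sin(\pi p/2K)|^{-1}\le1/(2|p|)$.

By \eqref{bern} and a union bound over at most $4K^2$ arcs, with probability at least $1-8K^3e^{-H/4}$ every arc satisfies $\big||A(x^n)\cap I|-|I|/2\big|\le H/4$. For $1\le i<j\le K$, the arc $(x^n_i,x^n_j]$ contains $j-i$ particles, so in that case $|(x^n_j-2j)-(x^n_i-2i)|\le H/2$. Averaging over $i$,
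\begin{equation}\label{spacing}
 \mu_s\Big(\max_j|x^n_j-2j-\bar x^n|>H/2\Big)\le8K^3e^{-H/4}.
\end{equation}

\medskip

\emph{The average position.} Whatever the current state, the chain $Q$ jumps at rate $\lambda$, and under $P_a$ the variable $|\gep|$ has generating function $z\mapsto\Lambda(az)/\Lambda(a)$. Therefore
\[
 \bar x^n=\bar x^{\rm init}+\frac1K\big(|\gep^1|+\dots+|\gep^n|-M\big),
\]
where $\bar x^{\rm init}\in[b,b+2)$, $M$ is a Poisson variable of mean $\lambda s$, and $M,|\gep^1|,\dots,|\gep^n|$ are independent. Now
\[
 \Lambda(a)=(1+a)\prod_{l=1}^{(K-1)/2}\big(1+2a\cos(\pi l/K)+a^2\big),
\]
and all these cosines are positive. So $|\gep^m|$ is distributed as a sum of independent variables, one with values in $\{0,1\}$ and $(K-1)/2$ with values in $\{0,1,2\}$. As $a_m\ge1$, the first has mean at least $1/2$ and the others have mean at least $1$. Hence $\bE|\gep^m|\in[K/2,K]$, and
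\[
 \phi_s(n):=b+\frac1K\big(\bE|\gep^1|+\dots+\bE|\gep^n|-\lambda s\big)
\]
has the required increments. The variance of $\bar x^n-\bar x^{\rm init}$ is at most $(NK+\lambda s)/K^2\le2$, so \eqref{bern} yields
\begin{equation}\label{average}
 \mu_s\big(|\bar x^n-\phi_s(n)|>H/2\big)\le2e^{4-H/2}.
\end{equation}
Summing \eqref{spacing} and \eqref{average} over $n$ proves (i).

\subsection{Evolution by slides}

Write \eqref{mu} as $\mu_s(X)=g_s(x^0)U(X)$, where $g_s:=\nu_s/\psi$ on $\cW$ and $g_s:=0$ elsewhere. The forward equation for $Q$ reads
\begin{equation}\label{heat}
 \partial_sg_s(x)=\sum_{j=1}^Kg_s(x+u_j)-\lambda g_s(x),\qquad x\in\cW.
\end{equation}
The rates $Q$ are bounded, so $\nu_s$ and $\mu_s$ are continuously differentiable in $\ell^1$. To get \eqref{forward}, it then suffices to check that $\partial_s\mu_s(X)$ equals the flow into $X$ minus the flow out of $X$, where a slide $Y\to Y'$ carries the flow $\mu_s(Y)r(Y,Y')$.

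\medskip

\emph{Flow out of $X$.} A slide $(j,m,n)$ out of $X$ is determined by $j$ and $n$, since $m$ must be the first level at which particle $j$ sits at $x^n_j$. It is allowed exactly when the site $x^n_j-1$ is vacant at level $n$ and either $n=N$ or $\gep^{n+1}_j=0$. (The site is then also vacant at levels $m,\dots,n$, because particle $j-1$ only moves to the right.) By \eqref{eigen}, the total rate out of $X$ is
\[
 \lambda+\sum_{n=1}^Na_n\alpha_n,\qquad
 \alpha_n:=\#\{j:\ \gep^n_j=0,\ x^n_j-1\text{ is vacant at level }n-1\},
\]
which is at most $3NK$.

\medskip

\emph{Flow into $X$.} In the same way, a slide $(j,m,n)$ from some $Y$ to $X$ is determined by $j$ and $m$. It exists exactly when $x^m_j+1$ is vacant in $X$ at level $m$ and either $m=0$ or $\gep^m_j=0$. We compare the weights of $Y$ and $X$ in \eqref{mu}.

At the end $n$, passing from $X$ to $Y$ multiplies the weight by $1/a_{n+1}$ if $n<N$, and by $\psi(x^N+u_j)/\psi(x^N)$ if $n=N$. In both cases this factor is $1/r(Y,X)$. At the end $m$, the weight is multiplied by $a_m$ if $m\ge1$, while $g_s(x^0)$ is replaced by $g_s(x^0+u_j)$ if $m=0$. The total flow into $X$ is therefore
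\[
 U(X)\sum_{j=1}^Kg_s(x^0+u_j)+\mu_s(X)\sum_{m=1}^Na_m\beta_m,
\]
where
\[
 \beta_m:=\#\{j:\ \gep^m_j=0,\ x^m_j+1\text{ is vacant at level }m\}.
\]

\medskip

\emph{Cancellation.} We claim that $\alpha_n=\beta_n$. Let $R\subset\Z_{2K}$ be the set of positions of the particles that rest at step $n$, and let $y\in R$. A particle located at $y-1$ at level $n-1$ cannot jump to $y$, so it rests. A particle located at $y+1$ at level $n$ cannot have come from $y$, so it has rested. Hence
\[
 \alpha_n=\#\{y\in R:y-1\notin R\},\qquad\beta_n=\#\{y\in R:y+1\notin R\},
\]
and both count the maximal arcs of $R$. The net flow into $X$ thus reduces to $U(X)$ times the right-hand side of \eqref{heat} at $x^0$, which is $\partial_s\mu_s(X)$. This proves (ii).\qed

\section{From three dimensions to $d$ dimensions}\label{stack}

We now prove Proposition \ref{barrier}, using one surface for each three-dimensional slice of the cube.

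\subsection{Stacking the surfaces}

Let $\bX=(X^w)$ be a family of independent surfaces of law $\mu_s$, indexed by $w\in\{1,\dots,L\}^{d-3}$ (a single surface if $d=3$). Call its law $\bmu_s$. A slide or a flip of $\bX$ is a slide or a flip of one of the $X^w$. Then \eqref{tilt} and \eqref{forward} hold for $\bmu_s$, the latter by the product rule. We say that $\bX$ is \emph{flat} if every $X^w$ satisfies \eqref{flat}. By Proposition \ref{tool} and the choice of $H$,
\begin{equation}\label{bad}
 \bmu_s(\bX\text{ is not flat})\le CL^{d+4}e^{-H/4}\le CL^{-k-d-3}.
\end{equation}

For $v=(v_1,v_2,v_3,w)$, let $x^n_j$ be the coordinate of $X^w$ with $n=L+v_1+v_2$ and $j=v_3$, and set
\begin{equation}\label{height}
 h(v):=v_1+v_3+3H(v_4+\dots+v_d)-x^n_j.
\end{equation}
This makes sense on $\gG_L$, where $L+2\le n\le3L$, and at the neighbors of $\gG_L$ in the first three directions. Define $\sigma(\bX)\in\gO$ by putting a plus spin at $v$ if and only if $h(v)\ge0$. We take for $\omega_s$ the law of $\sigma(\bX)$ under $\bmu_s$.

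Property (i) of Proposition \ref{barrier} follows from \eqref{bad}. Indeed, if $\bX$ is flat and $v\in\gG_L$, then, using $\lambda\ge K/2$,
\begin{equation}\label{ends}
\begin{aligned}
 h(v)&\le L+3(d-3)LH-b+H<0&&\text{when }s=0,\\
 h(v)&\ge-L-b+s_*/2-N-H\ge0&&\text{when }s=s_*.
\end{aligned}
\end{equation}

For (ii), fix $s$ and an increasing $F:\gO\to[0,1]$, and set $f(\bX):=F(\sigma(\bX))$. Slides can only increase $h$, so every term of
\[
 D:=\sum_{\text{flips }\bX\to\bX'}\bmu_s(\bX)\big(f(\bX')-f(\bX)\big)
\]
is non-negative. We shall prove that
\begin{align}
 \omega_s(\cL F)&\ge\frac{D}{16L}-CL^{-k-3},\label{lower}\\
 \frac{d}{ds}\,\omega_s(F)&\le100H^2D+CL^{-k-3}.\label{upper}
\end{align}
Since $\tau=1600LH^2$, these two bounds imply \eqref{subsol}.

\subsection{The speed of the Ising dynamics}

Fix $v\in\gG_L$, let $n$ and $j$ be as in \eqref{height}, and let $e_1,\dots,e_d$ be the standard basis of $\Z^d$. We have
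\[
\begin{aligned}
 h(v+e_1)-h(v)&=1-\gep^{n+1}_j,&\qquad h(v)-h(v-e_1)&=1-\gep^n_j,\\
 h(v-e_2)-h(v)&=\gep^n_j,& h(v)-h(v+e_2)&=\gep^{n+1}_j,\\
 h(v-e_3)-h(v)&=x^n_j-x^n_{j-1}-1,& h(v)-h(v+e_3)&=x^n_{j+1}-x^n_j-1.
\end{aligned}
\]
All six quantities are non-negative. The three on the left are positive exactly when $x^n_j$ can be lowered by a flip. The three on the right are positive exactly when it can be raised by the reverse of a flip. Moreover, if $\bX$ is flat, $i\ge4$ and $v+e_i\in\gG_L$, then
\[
 h(v+e_i)-h(v)\ge3H-2H>0.
\]
We call $v+e_1$, $v-e_2$, $v-e_3$, $v+e_4,\dots,v+e_d$ the $d$ \emph{upper} neighbors of $v$.

Since $K\ge L$, the sites of $\gG_L$ that use a given coordinate of $\bX$ share $v_3$, $w$ and $v_1+v_2$, so they have distinct values of $h$. A flip or a reversed flip therefore changes at most one spin. Let $V\subset\gG_L$ be the set of sites whose spin can be changed in this way. Thus $v\in V$ if either $h(v)=-1$ and $x^n_j$ can be lowered, or $h(v)=0$ and $x^n_j$ can be raised.

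Suppose that $\bX$ is flat, write $\sigma=\sigma(\bX)$, and recall that the spins outside $\gG_L$ are plus.
\begin{itemize}
\item If $\sigma_v=-$ and $v\in V$, then all upper neighbors of $v$ in $\gG_L$ have $h>h(v)=-1$. So the $d$ upper neighbors are plus, and $c_v(\sigma)\ge1/2$.
\item If $\sigma_v=+$, the $d$ upper neighbors are again plus, so $c_v(\sigma)\le1/2$. Moreover, $c_v(\sigma)>0$ forces all the other neighbors to be minus. In that case the three quantities on the right above are positive and $h(v)\le h(v-e_1)+1\le0$, so that $v\in V$.
\end{itemize}
As $F$ is increasing, it follows that
\[
 \cL F(\sigma)\ge\frac12\sum_{v\in V}\big(F(\sigma^v)-F(\sigma)\big)
 =\frac12\sum_{\bX'}\big(f(\bX')-f(\bX)\big),
\]
where $\bX'$ ranges over the results of all flips and reversed flips of $\bX$. If $\bX$ is not flat, the inequality holds up to an error $L^d$. We average over $\bX$, use \eqref{bad}, and pair each flip with its reverse. By \eqref{tilt},
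\begin{align*}
 \omega_s(\cL F)+CL^{-k-3}
 &\ge\frac12\sum_{\text{flips }\bX\to\bX'}\big(\bmu_s(\bX)-\bmu_s(\bX')\big)\big(f(\bX')-f(\bX)\big)\\
 &=\frac{1-2^{-1/N}}2\,D.
\end{align*}
Since $1-2^{-1/N}\ge1/(2N)=1/(8L)$, this is \eqref{lower}.

\subsection{The speed of the surfaces}

We bound the sum \eqref{forward} for $\bmu_s$. The total rate of the slides out of $\bX$ is at most $3NKL^{d-3}\le CL^d$. By \eqref{bad}, the non-flat $\bX$ therefore contribute at most $CL^{-k-3}$.

Consider now a slide $(j,m,n)$ from a flat $\bX$ to $\bX'$, with $f(\bX')\ne f(\bX)$. Since $x^m_j=x^n_j$, \eqref{flat} gives $\phi_s(n)-\phi_s(m)\le2H$, whence $n-m\le4H$. Since a spin changes, $[m,n]$ meets $[L+2,3L]$. As $4H<L$, we get $0<m\le n<N$, and in particular the rate of the slide is at most $2$.

The slides $(j,m,l)$ with $m\le l\le n$ are all allowed from $\bX$. So our slide is the composition of flips
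\[
 \bX=\bY_m\to\bY_{m+1}\to\dots\to\bY_{n+1}=\bX'
\]
at the successive levels $m,\dots,n$. By \eqref{tilt}, $\bmu_s(\bX)\le2\bmu_s(\bY_l)$ for each $l$. The contribution of the slide is thus at most
\[
 4\sum_{l=m}^n\bmu_s(\bY_l)\big(f(\bY_{l+1})-f(\bY_l)\big).
\]
The slide can be recovered from any one of these flips together with the pair $(m,n)$. Hence each term of $D$ is used at most $(4H+1)^2\le25H^2$ times. This proves \eqref{upper}, and with it Proposition \ref{barrier} and Theorem \ref{main}.\qed

\begin{rem}
Two of the three logarithms in Theorem \ref{main} come from the length of the slides, and the third from the shift between slices. When $d=3$ there is no shift, and \eqref{ends} holds with $b=2L$ and $s_*=16L$. The same proof then gives $\cT_+=O(L^2(\log L)^2)$ with probability $1-O(L^{-k})$.
\end{rem}

\end{document}
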